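\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FI}{\mathcal I}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{knowntheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{Parities maximize Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove the Amari--Kobayashi conjecture: when two correlated strings of
fair bits are each reduced to one bit, a common parity retains the most
Fisher information about the correlation. This holds in every dimension,
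at every correlation, and for summaries of arbitrary bias. We also find
the equality cases and prove linear stability with an absolute constant.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:introduction}

Two observers hold correlated strings, and each may report a single bit.
Which pair of bits says the most about the correlation? This is the
smallest case of estimation under multiterminal data compression
\cite{ZhangBerger,HanAmari}. Amari and Kobayashi conjectured that both
observers should report the parity of the same set of coordinates; see
Amari \cite{Amari} and the account of the conjecture in \cite{CWY}.
We prove this conjecture.

Let $X$ be uniform on $\{-1,1\}^n$. For $-1\le\rho\le1$, obtain $Y_\rho$
by changing the sign of each coordinate of $X$ independently with
probability $(1-\rho)/2$. The observers report $f(X)$ and $g(Y_\rho)$,
where $f,g:\{-1,1\}^n\to\{-1,1\}$ are Boolean functions. For $|\rho|<1$,
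the \emph{Fisher information} of the two reports is
\[
 \FI_\rho(f,g)=\sum_{i,j\in\{-1,1\}}\frac{p_{ij}'(\rho)^2}{p_{ij}(\rho)},
 \qquad p_{ij}(\rho)=\PP\bigl(f(X)=i,\ g(Y_\rho)=j\bigr).
\]
Its reciprocal is the Cram\'er--Rao bound for estimating $\rho$. All four
probabilities are positive unless $f$ or $g$ is constant, in which case
$\FI_\rho(f,g)=0$. Since $\FI_{-\rho}(f,g)=\FI_\rho(f,g(-\,\cdot\,))$,
it is enough to treat $\rho\ge0$.

A \emph{parity} is a function $\chi_S(x)=\prod_{i\in S}x_i$. A Boolean
function is a \emph{level-$k$ function} if it is a linear combination of
parities with $|S|=k$, and it is \emph{balanced} if its mean is zero.
When $f=g$ is a level-$k$ function with $k\ge1$, the Fisher information
is $J_k$, where
\begin{equation}\label{eq:benchmark}
 J_k=\frac{k^2\rho^{2k-2}}{1-\rho^{2k}},\qquad
 J=\max_{1\le k\le n}J_k .
\end{equation}
The conjecture asserts that no pair exceeds $J$.

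For the mutual information between $f(X)$ and $g(Y_\rho)$, the optimal
pair consists of single coordinates, by a theorem of Pichler, Piantanida
and Matz \cite{PPM}. Their problem is the two-function form of the
Courtade--Kumar conjecture \cite{CK}, which was recently proved in full;
see \cite{KTdictators,ChenEtAl}. For Fisher information the optimizer
changes with $\rho$. The strongest earlier result known to us is due to
Chen, Watanabe and Yu.

\begin{knowntheorem}[\cite{CWY}]
Let $0\le\rho<1$. If $f$ and $g$ are both balanced, or if $f=g$, then
$\FI_\rho(f,g)\le J$.
\end{knowntheorem}

Our main theorem removes both hypotheses.

\begin{theorem}[Optimality]\label{thm:main}
Let $n\ge1$ and $0\le\rho<1$. All Boolean functions
$f,g:\{-1,1\}^n\to\{-1,1\}$ satisfy
\[
 \FI_\rho(f,g)\le J=\max_{1\le k\le n}\frac{k^2\rho^{2k-2}}{1-\rho^{2k}}.
\]
Equality holds if and only if $g=\pm f$ and $f$ is a level-$k$ function
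for some $k\ge1$ with $J_k=J$.
\end{theorem}

The proof also describes the pairs that are nearly optimal. Write
$W_k(f)=\sum_{|S|=k}(\E f\chi_S)^2$ for the Fourier weight of $f$ at
level $k$.

\begin{theorem}[Stability]\label{thm:stability}
Let $0\le\rho<1$ and $\varepsilon\ge0$. If nonconstant Boolean functions
$f,g$ satisfy $\FI_\rho(f,g)\ge(1-\varepsilon)J$, then
\[
 \min_{\sigma=\pm1}\PP\bigl(f(X)\ne\sigma g(X)\bigr)\le10^4\varepsilon,
 \qquad
 \sum_{k=1}^n\frac{W_k(f)}{\Var f}\Bigl(1-\frac{J_k}{J}\Bigr)
 \le10^4\varepsilon .
\]
\end{theorem}

The linear order in $\varepsilon$ is optimal in both estimates
(Section~\ref{sec:main-proof}). The upper bound extends in sharp form to
estimating the elapsed time of a finite reversible Markov chain
(Corollary~\ref{cor:markov}).

The removal of balance depends on the choice of Fisher information.
For the two classes above, \cite{CWY} proves that level-$k$ functions also
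maximize the Kullback--Leibler divergence between two correlations.
Proposition~\ref{prop:divergence} shows that this stronger statement
fails for general pairs.

\subsection{Method and contributions}

The difficulty with biased summaries is that one probability $p_{ij}$
may be close to zero. Its reciprocal then enters the Fisher information,
and a Fourier estimate at the single correlation $\rho$ does not
control it.

We handle this with a barrier argument similar in spirit to the one that Ky and Tran
\cite[Section~3.1]{KTstability} use for the stability of the
Courtade--Kumar inequality. They fix the function and let the
correlation vary. A production estimate is needed only where the desired
bound is in danger, and it carries any violation to the noiseless
endpoint, where no violation is possible. Here the quantity produced is
the correlation coefficient $\phi(r)$ of $f(X)$ and $g(Y_r)$. The
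marginals impose a barrier $\phi\le m$ at every noise level, and a small
$p_{ij}$ means that $\phi(\rho)$ is near this barrier. If the production
$\phi'(\rho)$ were too large there, the curve would cross the barrier at
some other noise level.

Two further ingredients make the comparison sharp. An exact formula for
the Fisher information reduces the two marginals to the single parameter
$m$. We then bound how fast $\phi$ can decelerate, in units of the unknown
optimum $J$. The bound separates the positive and negative Fourier
coefficients of $\phi$. In the main range it uses a logarithmic clock,
in which all Fourier levels obey the same estimate.

The separation of signs, combined with the constraint at the noiseless
endpoint, comes from \cite{PPM}. Lemma~\ref{lem:spectral} is a weighted
form of the convexity bound that suffices for balanced pairs; compare
\cite{CWY}. Lemma~\ref{lem:barrier} is a one-sided version of the
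classical inequality of Glaeser \cite{Glaeser}. We prove every estimate
that we use, and no theorem of \cite{CWY,KTdictators,KTstability} is
assumed. The numerical checks are done by hand.

\section{Noise and correlation profiles}\label{sec:profiles}

We first replace the pair $(f,g)$ by a polynomial in one variable and an
upper bound for that polynomial. Our Fourier conventions are those of
\cite{ODonnell}, and logarithms are natural.

\subsection{Fourier coefficients and Fisher information}

Let $f$ and $g$ be nonconstant. Put $\tilde f=(f-\E f)/\sqrt{\Var f}$,
and let $\tilde f_k$ be its Fourier component at level $k$. Define
$\tilde g$ and $\tilde g_k$ in the same way. The
\emph{correlation profile} of the pair is
\begin{equation}\label{eq:profile}
 \phi(r)=\E\bigl[\tilde f(X)\tilde g(Y_r)\bigr]=\sum_{k=1}^n\mu_kr^k,
 \qquad \mu_k=\E[\tilde f_k\tilde g_k].
\end{equation}
By Cauchy--Schwarz and Parseval, $\sum_k|\mu_k|\le1$.

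Write $\alpha=\PP(f=1)$, $\beta=\PP(g=1)$, $\bar\alpha=1-\alpha$ and
$\bar\beta=1-\beta$. Set
\[
 s=\sqrt{\alpha\bar\alpha\beta\bar\beta},\qquad
 m=\frac{\min\{\alpha\bar\beta,\bar\alpha\beta\}}s,\qquad
 \ell=\frac{\min\{\alpha\beta,\bar\alpha\bar\beta\}}s .
\]
Both $m$ and $\ell$ lie in $(0,1]$. At correlation $r$, the four
probabilities $p_{ij}(r)$ are
\begin{equation}\label{eq:cells}
 s\bigl(m-\phi(r)\bigr),\quad s\bigl(1/m-\phi(r)\bigr),\quad
 s\bigl(\ell+\phi(r)\bigr),\quad s\bigl(1/\ell+\phi(r)\bigr).
\end{equation}
The first two are the outcomes in which the reports disagree. In
particular, $\phi\le m$ on $[0,1]$, with strict inequality on $[0,1)$.
With $M=m+1/m$ and $N=\ell+1/\ell$, summing \eqref{eq:cells} gives
$s(M+N)=1$.

For $0\le x<m\le1$, define
\begin{equation}\label{eq:B}
 B(x,m)=\frac{(1+x)(m-x)(1-mx)}{m(1-x)}
       =1-x^2-\frac{x(1+x)}{1-x}\cdot\frac{(1-m)^2}{m}.
\end{equation}
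The first expression shows that $B>0$. The second shows that $B$ is
nondecreasing in $m$.

\begin{lemma}[Fisher identity]\label{lem:fisher}
Let $0\le\rho<1$, $x=\phi(\rho)$ and $v=\phi'(\rho)$. Then
\[
 \FI_\rho(f,g)=\frac{v^2(1-x^2)}{(1-Mx+x^2)(1+Nx+x^2)} .
\]
If $x\ge0$, then $\FI_\rho(f,g)\le v^2/B(x,m)$. This inequality is strict
when $x>0$, $v\ne0$ and $\ell<1$.
\end{lemma}

\begin{proof}
Each probability in \eqref{eq:cells} has derivative $\pm sv$. Hence
\[
 \FI_\rho(f,g)=sv^2\left[\frac{M-2x}{1-Mx+x^2}+\frac{N+2x}{1+Nx+x^2}\right].
\]
Over a common denominator, the numerator of the bracket is
$(M+N)(1-x^2)$. This gives the identity, since $s(M+N)=1$.
For the inequality, note that $1-Mx+x^2=(m-x)(1-mx)/m$ and that
$N\ge2$, with equality only if $\ell=1$.
\end{proof}

\subsection{Admissible profiles and the spectral bound}

Fix $n\ge1$ and $0\le\rho<1$. Let $\phi(r)=\sum_{k=1}^n\mu_kr^k$ be a
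real polynomial and let $0<m\le1$. We call $(\phi,m)$ \emph{admissible} if
\[
 \sum_k|\mu_k|\le1,\qquad \phi\le m\ \text{ on }[0,1],\qquad
 0\le\phi(\rho)<m,
\]
and if, when $\rho=0$, we also have $\phi'(0)\ge0$. Replacing $g$ by $-g$
changes the sign of the profile and preserves the Fisher information.
So every nonconstant pair gives an admissible profile after a choice of
sign.

For an admissible profile we write $\mu_k^\pm=\max\{\pm\mu_k,0\}$ and
\begin{equation}\label{eq:notation}
 x=\phi(\rho),\quad v=\phi'(\rho),\quad d=m-x,\quad B=B(x,m),\quad
 a=\sum_k\mu_k^+,\quad b=\sum_k\mu_k^- .
\end{equation}
Thus $v$ is the production and $d$ is the distance to the barrier.
We have $a+b\le1$ and $x\le a\rho$. At the noiseless endpoint,
$a-b=\phi(1)\le m$. Adding $a+b\le1$ gives
\begin{equation}\label{eq:endpoint}
 1-m\le2(1-a).
\end{equation}

\begin{lemma}[Spectral bound]\label{lem:spectral}
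If $v>0$, then $a>0$. With $\bar J=a^{-1}\sum_k\mu_k^+J_k\le J$, we have
\[
 v^2\le a\bar J\Bigl(a-\sum_k\mu_k^+\rho^{2k}\Bigr)\le\bar J\,(a^2-x^2).
\]
\end{lemma}

\begin{proof}
We have
$0<v\le\sum_k\mu_k^+k\rho^{k-1}=\sum_k\mu_k^+\sqrt{J_k(1-\rho^{2k})}$.
Cauchy--Schwarz gives the first inequality. For the second, use
$0\le x\le\sum_k\mu_k^+\rho^k$ and Cauchy--Schwarz again to obtain
$x^2\le a\sum_k\mu_k^+\rho^{2k}$.
\end{proof}

\section{From production estimates to optimality}\label{sec:principles}

By Lemma~\ref{lem:fisher}, our goal is $v^2\le JB$. The spectral bound
gives this when $B\ge a^2-x^2$, but $B$ tends to zero as $x$ approaches
$m$. This section gives a way to bound the production near the barrier,
and a criterion under which the two bounds cover every case. We keep a
fixed margin
\[
 \gamma=\frac1{2000},
\]
which will yield stability.

\subsection{Comparison with a barrier}

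Suppose that $\psi\le m$ and $\psi''\ge-2L$. While $\psi$ is rising, the
quantity $4L(m-\psi)-(\psi')^2$ cannot increase. If it is once negative,
then $\psi'$ stays bounded away from zero, and given enough time $\psi$
crosses the barrier. We need an integrated form of this observation that
also allows the time to be finite.

\begin{lemma}\label{lem:barrier}
Let $T,w>0$ and $L\ge0$. Suppose that a function $\psi$ satisfies
\[
 x+wh-Lh^2\le\psi(h)\le m\qquad(0\le h\le T).
\]
Then $w^2\le(w/T+4L)(m-x)$. If $w\le2LT$, then $w^2\le4L(m-x)$.
\end{lemma}

\begin{proof}
For the second assertion, take $h=w/(2L)$. For the first, put $c=w/T$
and take $h=w/(c+2L)\le T$. This gives
\[
 m-x\ge w^2\,\frac{c+L}{(c+2L)^2}\ge\frac{w^2}{c+4L}.\qedhere
\]
\end{proof}

\subsection{A production criterion}

Write $B=Kd$. By \eqref{eq:B},
\begin{equation}\label{eq:slope}
 K=q+z,\qquad B=1-x^2-(1-m)z,\qquad\text{where}\quad
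 q=\frac{1+x}m,\quad z=qx\,\frac{1-m}{1-x}.
\end{equation}
Since $x<m$, we have $z\le qx\le qm$. The next proposition shows that the
slope $K$ is large whenever the spectral bound is insufficient. Define
\begin{equation}\label{eq:C}
 C=\begin{cases}
 8-6.5\,a,&0\le\rho<1/3,\\
 4.2-2a,&1/3\le\rho<1.
 \end{cases}
\end{equation}

\begin{proposition}[Production criterion]\label{prop:criterion}
Let $(\phi,m)$ be admissible, with $v>0$ and $v^2\le CJd$. Then
\begin{equation}\label{eq:dichotomy}
 v^2\le(1-\gamma)JB\qquad\text{or}\qquad
 v^2\le\frac{\bar JB}{1+\gamma(1-a)} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $B\ge a^2-x^2+\gamma(1-a)$. Since $a^2-x^2\le1$, we get
$B\ge(a^2-x^2)(1+\gamma(1-a))$. Lemma~\ref{lem:spectral} then gives the
second alternative.

Otherwise, \eqref{eq:slope} gives
\begin{equation}\label{eq:failure}
 (1-m)z>(1-a)(1+a-\gamma)\ge0.
\end{equation}
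In particular, $m<1$ and $x>0$. Combining \eqref{eq:failure} with the
endpoint bound \eqref{eq:endpoint}, we obtain
\begin{equation}\label{eq:z-lower}
 z>\frac{1+a-\gamma}2 .
\end{equation}
We show that $(1-\gamma)K\ge C$. As $B=Kd$, this gives the first
alternative.

Let $\rho<1/3$. Then $z>3/4-\gamma$, by \eqref{eq:failure} if $a\le1/2$
and by \eqref{eq:z-lower} if $a\ge1/2$. Since $x\le a/3$, we also have
$q\ge z/x\ge3z/a$. Therefore
\[
 (1-\gamma)K\ge0.74\,(1+3/a)\ge8-6.5\,a.
\]
The last step holds because
$2.22/a+6.5\,a\ge2\sqrt{14.43}>7.26$.

Let $\rho\ge1/3$ and $a\le0.7$. From $q\ge z/m$ and \eqref{eq:failure},
\[
 K\ge\frac{1+m}{m(1-m)}\,(1-a)(1+a-\gamma)\ge5.8\,(1-a)(1+a-\gamma).
\]
Here we used that $5.8m^2-4.8m+1$ has negative discriminant. After
multiplication by $1-\gamma$, the right side is concave in $a$. It
exceeds $5.7$ at $a=0$ and $2.9$ at $a=0.7$. Hence it exceeds $4.2-2a$
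on the whole interval.

Finally, let $\rho\ge1/3$ and $a\ge0.7$. If $q<2$, then $1-x>2(1-m)$, so
$z<qx/2\le qa/2$. In that case \eqref{eq:z-lower} gives
$q>(1+a-\gamma)/a\ge2-2\gamma$. Thus $q\ge2-2\gamma$ in either case, and
$K\ge2.85-2.5\gamma$ by \eqref{eq:z-lower}. It follows that
$(1-\gamma)K>2.8\ge4.2-2a$.
\end{proof}

\section{Negative production}\label{sec:negative}

When $v<0$, the profile approaches the barrier as noise is added. Only
the negative coefficients $\mu_k$ can slow this approach. We first bound
their curvature, by comparing level $k$ with lower levels.

\begin{lemma}[Curvature]\label{lem:curvature}
For $0<\rho<1$ and $2\le k\le n$,
\[
 k(k-1)\rho^{k-2}\le4(1-\gamma)J\,(1-\rho^k/2).
\]
\end{lemma}

\begin{proof}
Put $y=\rho^k$. If $k=2j$, then $4J_j=k^2\rho^{k-2}/(1-y)$. If $k=2j+1$,
then $(1-\rho^{2j})(1-\rho^{2j+2})\le(1-y)^2$, and so
$4\sqrt{J_jJ_{j+1}}\ge(k^2-1)\rho^{k-2}/(1-y)$. In both cases,
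\[
 k(k-1)\rho^{k-2}\le4J(1-y)\le4J(1-y/2)^2 .
\]
This proves the lemma when $y\ge2\gamma=10^{-3}$.

For $y<10^{-3}$, it suffices to bound the left side by $2.5J$. If $k=2$,
this follows from $J\ge J_1\ge1$. If $k\ge3$, take
$j=\lfloor k/3\rfloor\ge k/5$. Since $J\ge j^2\rho^{2j-2}$,
\[
 k^2\rho^{k-2}\le25J\rho^{k-2j}\le25Jy^{1/3}\le2.5J.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:negative}
If $(\phi,m)$ is admissible and $v\le0$, then $v^2\le(1-\gamma)JB$.
\end{proposition}

\begin{proof}
We may assume $v<0$. Admissibility then gives $\rho>0$. Put
\[
 x_-=\sum_k\mu_k^-\rho^k,\qquad
 Q=\sum_{k\ge2}\mu_k^-k(k-1)\rho^{k-2}.
\]
Lemma~\ref{lem:curvature} gives $Q\le4(1-\gamma)J(b-x_-/2)$.

The condition $x\ge0$ allows us to cancel the first level:
\[
 |v|\le\frac x\rho-v=-\sum_k\mu_k(k-1)\rho^{k-1}
 \le\sum_{k\ge2}\mu_k^-(k-1)\rho^{k-1}.
\]
Comparing term by term gives $|v|\le\rho Q/2$, and Cauchy--Schwarz gives
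$v^2\le Qx_-$. In particular, $Q$ and $x_-$ are positive.

On $[0,\rho]$ we have $\phi''\ge-Q$. Apply the second assertion of
Lemma~\ref{lem:barrier} to $\psi(h)=\phi(\rho-h)$, with $w=|v|$, $L=Q/2$
and $T=\rho$. This gives $v^2\le2Qd$. Together, these estimates show that
\begin{equation}\label{eq:negative-bound}
 v^2\le8(1-\gamma)J\,(b-x_-/2)\min\{d,x_-/2\}.
\end{equation}

Define $\eta>0$ by $\eta(1-x)=\min\{d,x_-/2\}$. Since
$x\le a-x_-\le1-b-x_-$, we have
\[
 0\le b-x_-/2\le1-x-\tfrac32x_-\le(1-x)(1-3\eta).
\]
Thus $\eta\le1/3$, and \eqref{eq:negative-bound} yields
\[
 v^2\le(1-\gamma)J\cdot8\eta(1-3\eta)(1-x)^2.
\]
On the other hand, $m\ge x+\eta(1-x)$. As $B(x,m)$ is nondecreasing
in $m$,
\[
 B\ge\frac{\eta(1-x)(1+x)(1+x-\eta x)}{x+\eta(1-x)}
  \ge8\eta(1-3\eta)(1-x)^2 .
\]
The last inequality is Lemma~\ref{lem:polynomial}. The two displays
prove the claim.
\end{proof}

\section{Production toward the noiseless endpoint}\label{sec:positive}

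When $v>0$, we follow the profile toward $r=1$ and verify the hypothesis
of Proposition~\ref{prop:criterion}. The choice of clock depends on
$\rho$ and $n$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Range & Clock & Bound for $v^2/(Jd)$\\
\midrule
$\rho\ge1/3$, $\rho^{2n}\le1/3$ & logarithmic & $2.2\,a+4.2\,b$\\
$\rho^{2n}>1/3$ & linear & $2.2\,a+4\,b$\\
$\rho<1/3$ & linear & $1.5\,a+8\,b$\\
\bottomrule
\end{tabular}
\end{center}

These ranges cover all $\rho$ and $n$. Since $b\le1-a$, each entry in the
last column is at most the constant $C$ in \eqref{eq:C}.

\subsection{The logarithmic clock}

With $t=\log(1/\rho)>0$, the benchmark takes a form that depends only on
the product $kt$:
\begin{equation}\label{eq:Theta}
 \rho^2t^2J_k=\Theta(kt),\qquad \Theta(u)=\frac{u^2}{e^{2u}-1}.
\end{equation}
This suggests measuring time by $-\log t$. In that clock, the curves
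$r^k$ are translates of one another.

\begin{lemma}\label{lem:log-clock}
Let $(\phi,m)$ be admissible with $v>0$. If $\rho\ge1/3$ and
$\rho^{2n}\le1/3$, then $v^2\le(2.2\,a+4.2\,b)Jd$.
\end{lemma}

\begin{proof}
For $h\ge0$, put $r(h)=\exp(-te^{-h})$ and $\psi(h)=\phi(r(h))$. Then
$\psi\le m$, $\psi(0)=x$ and $\psi'(0)=\rho tv$. Writing $u=kte^{-h}$,
we find
\[
 \frac{d^2}{dh^2}\,r(h)^k=(u^2-u)e^{-u}\in[-0.165,\,0.315],
\]
where the bounds come from Lemma~\ref{lem:constants}. Hence
$\psi''\ge-(0.165\,a+0.315\,b)$. This clock never reaches $r=1$, so we
may take $T$ arbitrarily large in Lemma~\ref{lem:barrier}. We obtain
\[
 \rho^2t^2v^2\le(0.33\,a+0.63\,b)\,d.
\]

By hypothesis, $t\le\log3$ and $nt\ge\frac12\log3$. Let $k\le n$ be the
least positive integer with $kt\ge\frac12\log3$. Then $kt\le\log3$.
Equation~\eqref{eq:Theta} and Lemma~\ref{lem:constants} give
$\rho^2t^2J\ge0.15$. Dividing the two estimates completes the proof.
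\end{proof}

\subsection{The linear clock}

In the remaining ranges, $J$ is large enough to control the curvature of
$\phi$ in the variable $r$ itself.

\begin{lemma}\label{lem:linear-clock}
Let $(\phi,m)$ be admissible with $v>0$. If $\rho<1/3$, then
$v^2\le(1.5\,a+8\,b)Jd$. If $\rho^{2n}>1/3$, then
$v^2\le(2.2\,a+4\,b)Jd$.
\end{lemma}

\begin{proof}
Put $T=1-\rho$ and $\psi(h)=\phi(\rho+h)$ for $0\le h\le T$. Then
\[
 \psi(h)=x+vh+\sum_k\mu_kR_k(h),\qquad
 R_k(h)=\sum_{j=2}^k\binom kj\rho^{k-j}h^j\ge0.
\]
If $R_k(h)\le\Lambda h^2$ for all $k\le n$ and $0\le h\le T$, then
Lemma~\ref{lem:barrier} gives
\begin{equation}\label{eq:linear-clock}
 v^2\le(v/T+4b\Lambda)\,d.
\end{equation}

Suppose that $\rho<1/3$. The ratio $R_k(h)/h^2$ is nondecreasing and
$R_k(T)\le1$, so we may take $\Lambda=T^{-2}$. Since
$J\ge1/(1-\rho^2)$,
\[
 \frac\Lambda J\le\frac{1+\rho}{1-\rho}\le2 .
\]
Lemma~\ref{lem:spectral} gives $v\le a\sqrt J$, so
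$v/T\le a\sqrt{J\Lambda}\le\sqrt2\,aJ$. The first assertion follows from
\eqref{eq:linear-clock}.

Suppose that $\rho^{2n}>1/3$. The second derivative of $r^k$ is at most
$n(n-1)$ on $[0,1]$, so we may take $\Lambda=n^2/2$. Moreover,
\[
 J\ge J_n\ge\frac{n^2\rho^{2n}}{1-\rho^{2n}}\ge\frac{n^2}2=\Lambda .
\]
With $t=\log(1/\rho)$, we have $nt<\frac12\log3<1$. Therefore
$k\rho^{k-1}$ increases for $k\le n$, and $v\le an\rho^{n-1}$. It follows
that
\[
 \frac{v}{TJ}\le\frac{a\,(1-\rho^{2n})}{n(1-\rho)\rho^{n-1}}
 =\frac{2a\sinh(nt)}{n(e^t-1)}
 \le\frac{2a\sinh(nt)}{nt}
 \le\frac{4a}{\sqrt3\,\log3}\le2.2\,a .
\]
Here we used that $\sinh(u)/u$ is increasing. The second assertion now
follows from \eqref{eq:linear-clock}.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:main-proof}

We collect the preceding estimates in one statement about polynomials.

\begin{proposition}\label{prop:scalar}
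Every admissible profile satisfies $v^2\le JB$. If
$v^2>(1-\gamma)JB$, then $v>0$ and
\[
 v^2\le\frac{\bar JB}{1+\gamma(1-a)} .
\]
\end{proposition}

\begin{proof}
For $v\le0$, use Proposition~\ref{prop:negative}. For $v>0$,
Lemmas~\ref{lem:log-clock} and~\ref{lem:linear-clock} give $v^2\le CJd$.
Proposition~\ref{prop:criterion} then applies, and $\bar J\le J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
We may assume that $f$ and $g$ are nonconstant, and that the sign of $g$
makes their profile admissible. Lemma~\ref{lem:fisher} and
Proposition~\ref{prop:scalar} give
\[
 \FI_\rho(f,g)\le v^2/B\le J.
\]
This is the inequality in Theorem~\ref{thm:main}.

Next, suppose that $\FI_\rho(f,g)\ge(1-\varepsilon)J$. Both quantities in
Theorem~\ref{thm:stability} are at most one, so we may assume
$\varepsilon<\gamma$. Proposition~\ref{prop:scalar} then gives
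\[
 (1-\varepsilon)\bigl(1+\gamma(1-a)\bigr)\le\bar J/J\le1 .
\]
Hence $1-\bar J/J\le\varepsilon$ and $1-a\le2002\varepsilon$. Put
\[
 \zeta=1-\phi(1)=1-a+b\le2(1-a)\le4004\varepsilon .
\]
The barrier at $r=1$ gives $1-m\le\zeta$. By \eqref{eq:cells} and
$s\le1/(M+2)$,
\[
 \PP\bigl(f(X)\ne g(X)\bigr)=s\bigl(M-2\phi(1)\bigr)
 \le\frac{(1-m)^2+2m\zeta}{(1+m)^2}\le\zeta .
\]
This proves the first stability estimate. For the second, observe that
\[
 \frac{W_k(f)}{\Var f}=\|\tilde f_k\|_2^2
 \le2\mu_k^++\|\tilde f_k-\tilde g_k\|_2^2,\qquad
 \sum_k\|\tilde f_k-\tilde g_k\|_2^2=2\zeta .
\]
Multiply the first inequality by $1-J_k/J\in[0,1]$ and sum over $k$. The
result is at most $2a(1-\bar J/J)+2\zeta\le10^4\varepsilon$.

It remains to find the equality cases. If $\FI_\rho(f,g)=J$, then
stability with $\varepsilon=0$ shows that $g=\pm f$ and that every level
$k\ge1$ present in $f$ has $J_k=J$. We may take $g=f$, so that $a=m=1$
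and $B=1-x^2$. If $\rho=0$, then $J_k=0$ for $k\ge2$. Thus $f$ has degree
one, and a nonconstant Boolean function of degree one is a signed
coordinate. If $\rho>0$, then $x,v>0$, and
Lemmas~\ref{lem:fisher} and~\ref{lem:spectral} give
\[
 J=\FI_\rho(f,f)\le\frac{v^2}{1-x^2}
 \le J\,\frac{1-\sum_k\mu_k\rho^{2k}}{1-(\sum_k\mu_k\rho^k)^2}\le J .
\]
Equality in the last step forces $\rho^k$ to be constant on the support
of $(\mu_k)$, so only one level $k\ge1$ occurs. Equality in the first
step forces $\ell=1$, so $f$ is balanced. Hence $f$ is a level-$k$
function. Conversely, a level-$k$ function with $g=\pm f$ has
$\phi(r)=\pm r^k$ and $M=N=2$, and Lemma~\ref{lem:fisher} gives
$\FI_\rho(f,g)=J_k$.
\end{proof}

To see that linear stability is optimal, take $\rho=0$, $f(x)=x_1$ and
$g(x)=x_1h(x_2,\ldots,x_n)$, where $h$ is Boolean with
$\PP(h=-1)=\eta<1/2$. Then $J=1$ and $\FI_0(f,g)=(1-2\eta)^2$, so
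$\varepsilon=4\eta(1-\eta)$. The disagreement probability is $\eta$. The
second quantity in Theorem~\ref{thm:stability}, applied to $g$, is
$1-W_1(g)=\varepsilon$.

\subsection{Reversible chains and divergence}

Proposition~\ref{prop:scalar} does not refer to the cube, so it applies
to other sources. Put $\kappa=\max_{u>0}\Theta(u)\approx0.1619$.

\begin{corollary}\label{cor:markov}
Let $(Z_t)$ be a stationary, irreducible, reversible continuous-time
Markov chain on a finite set, and let $f,g$ take values in $\{-1,1\}$.
For $t>0$, the Fisher information about $t$ in $(f(Z_0),g(Z_t))$ is at
most $\kappa/t^2$. For each $t$, equality is attained by a symmetric
two-state chain.
\end{corollary}

\begin{proof}
Assume that $f$ and $g$ are nonconstant. By the spectral theorem, the
correlation coefficient of $f(Z_0)$ and $g(Z_\tau)$ is a finite sum
$\Phi(\tau)=\sum_i\mu_ie^{-\lambda_i\tau}$, with $\lambda_i>0$ and
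$\sum_i|\mu_i|\le1$. Formula \eqref{eq:cells} and
Lemma~\ref{lem:fisher} hold with $\Phi$ in place of $\phi$. If $\Phi$
vanishes identically, there is nothing to prove. Otherwise its zeros are
isolated, so by continuity and a change of sign we may assume
$0<\Phi(t)<m$.

For an integer $\nu\ge1$, put
$\phi_\nu(r)=\sum_i\mu_ir^{\lceil\nu\lambda_i\rceil}$. As $\nu\to\infty$,
the functions $\Phi_\nu(\tau)=\phi_\nu(e^{-\tau/\nu})$ converge to $\Phi$
uniformly on $[0,\infty)$, and $\Phi_\nu'(t)\to\Phi'(t)$. Set
$m_\nu=\min\{1,m+\|\Phi_\nu-\Phi\|_\infty\}$. For large $\nu$, the pair
$(\phi_\nu,m_\nu)$ is admissible at $\rho=e^{-t/\nu}$.
Proposition~\ref{prop:scalar} and \eqref{eq:Theta} give
\[
 t^2\,\Phi_\nu'(t)^2\le\kappa\,B\bigl(\Phi_\nu(t),m_\nu\bigr).
\]
Let $\nu\to\infty$ and apply Lemma~\ref{lem:fisher}. For equality, observe
the state of a symmetric two-state chain with spectral gap $\lambda$.
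Its Fisher information is $\Theta(\lambda t)/t^2$, and $\lambda$ can be
chosen to maximize this.
\end{proof}

Fisher information is the local form of the Kullback--Leibler divergence
$D$. We finish by showing that biased pairs can be better for the
divergence itself. Write $P_\rho^{f,g}$ for the law of
$(f(X),g(Y_\rho))$.

\begin{proposition}\label{prop:divergence}
Let $n$ be sufficiently large, and let $\rho<1$ be sufficiently close to
one, depending on $n$. Then some pair $(f,g)$ has a larger value of
$D(P_0^{f,g}\,\|\,P_\rho^{f,g})$ than every balanced pair.
\end{proposition}

\begin{proof}
Put $\delta=(1-\rho)/2$. A balanced pair has $|\phi(\rho)|\le\rho$, so
its divergence is
\[
 -\tfrac12\log\bigl(1-\phi(\rho)^2\bigr)\le\tfrac12\log(1/\delta).
\]
Now let $f(x)=1$ exactly when $\sum_ix_i\ge\sqrt n$, and let
$g(y)=f(-y)$. The event $f(X)=g(Y_\rho)=1$ requires at least $\sqrt n$
sign changes. Hence $p_{11}(\rho)\le2^n\delta^{\sqrt n}$, whereas
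$p_{11}(0)=\alpha^2$ with $\alpha=\PP(f=1)$. The divergence of this pair
is therefore at least
\[
 \alpha^2\sqrt n\,\log(1/\delta)-(n+2)\log2 .
\]
By the central limit theorem, $\alpha$ tends to a positive limit. Thus
$\alpha^2\sqrt n>1/2$ for large $n$, and the claim follows as
$\delta\downarrow0$.
\end{proof}

Our argument uses the fact that both reports are single bits. It does not
determine the optimal $f$ when the whole vector $Y_\rho$ is observed, or
the optimal reports of several bits.

\section*{Use of AI tools}

This paper, including its proofs, was produced by an AI system. No step
relies on a computer calculation.

\appendix

\section{Scalar estimates}\label{app:scalar}

We prove the polynomial inequality used in Section~\ref{sec:negative} and
the bounds used for the logarithmic clock.

\subsection{The polynomial inequality}

\begin{lemma}\label{lem:polynomial}
For $0\le x\le1$ and $0\le\eta\le1/3$,
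\[
 (1+x)(1+x-\eta x)\ge8(1-x)(1-3\eta)\bigl(x+\eta(1-x)\bigr).
\]
\end{lemma}

\begin{proof}
The left side minus the right side equals
\[
 (1-3x)^2-\eta\,p(x)+24\eta^2(1-x)^2,\qquad p(x)=8-39x+33x^2 .
\]
For $x\le1/3$, we have $9(1-x)(1-3x)-p(x)=1+3x-6x^2\ge0$. The difference
is then at least $U^2-9UV+24V^2$, with $U=1-3x$ and $V=\eta(1-x)$. This
quadratic form is nonnegative because $81<96$.

For $x\ge1/3$, consider $p(x)-3(1-3x)^2=6x^2-21x+5$. This polynomial is
convex and is negative at $1/3$ and at $1$. Hence $p(x)\le3(1-3x)^2$, and
$\eta\le1/3$ gives $\eta\,p(x)\le(1-3x)^2$.
\end{proof}

\subsection{Constants for the logarithmic clock}

\begin{lemma}\label{lem:constants}
For $u\ge0$, we have $-0.165\le(u^2-u)e^{-u}\le0.315$. For
$\frac12\log3\le u\le\log3$, we have $\Theta(u)\ge0.15$.
\end{lemma}

\begin{proof}
The function $(u^2-u)e^{-u}$ vanishes at zero and at infinity. Its
critical points are $u_\pm=(3\pm\sqrt5)/2$, where its values are
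$(2\pm\sqrt5)e^{-u_\pm}$. We have $u_->0.38$ and $u_+>2.61$, while
$e^{0.38}>1.45$ and $e^{2.61}>13.5$. So the minimum exceeds
$-0.237/1.45>-0.165$, and the maximum is below $4.24/13.5<0.315$.

Since $\Theta(u)=u^2e^{-u}/(2\sinh u)$,
\[
 (\log\Theta)''(u)=-\frac2{u^2}+\frac1{\sinh^2u}<0 .
\]
The minimum of $\Theta$ on the stated interval is therefore attained at
an endpoint. Both endpoint values equal $(\log3)^2/8$, which exceeds
$0.15$ because $\log3>1.098$.
\end{proof}

\end{document}
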